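# Nearly Optimal Sketching for $\ell_1$ and Logistic Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the oblivious sketching dimension of $\ell_1$ and logistic regression up to logarithmic factors. For $\mu$-complex data in $d$ dimensions, $\tilde O(\mu d/\varepsilon^2)$ rows suffice to compute a $(1+\varepsilon)$-approximation for logistic regression in polynomial time. For $\ell_1$ regression, $\tilde O(d/\varepsilon^2)$ rows of the Cauchy sketch suffice. Neither bound depends on the number of data points. Munteanu, Omlor and Woodruff (2023) needed $\tilde O(\mu d^{1+c})$ rows for a constant factor, and the later $(1+\varepsilon)$-approximation of Munteanu and Omlor (2024a) needed a larger polynomial. We prove that $\Omega(\mu d/\varepsilon^2)$ and $\Omega(d/\varepsilon^2)$ rows, respectively, are necessary for any linear sketch with any decoder. We also show that for $\ell_1$ the exponent $1+c$ cannot be removed under the fixed-weight embedding guarantee of the 2023 paper.

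## 1 Introduction

We study regression on a matrix $X\in\mathbb R^{n\times d}$, $n\gg d$, that is too large to store. An *oblivious linear sketch* is a random matrix $S\in\mathbb R^{r\times n}$ drawn independently of $X$. By linearity, $SX$ can be maintained under arbitrary additive updates in a turnstile stream, and sketches held by different servers can be added. The *sketching dimension* $r$ governs memory and communication. We use the following scheme.

**Sketch & decode:**

1. Compute $SX$.
2. Without further access to $X$, compute an approximate minimizer of the original loss in polynomial time.

Munteanu, Omlor and Woodruff (2023), cited below as MOW23, decode by solving a regression problem on $SX$ with fixed weights. They obtain a constant factor with $\tilde O(d^{1+c})$ rows for $\ell_1$ regression. For logistic regression they use $\tilde O(\mu d^{1+c})$ rows if $\mu=O((d\log^3n)^c)$, where $\mu$ measures the imbalance of the data (Definition 2.1). Their $(1+\varepsilon)$-approximation needs $(\mu d\log(n)/\varepsilon)^{O(1/\varepsilon)}$ rows. They ask whether the upper bound can be lowered to $O(\mu d)$ or the lower bound raised to $\Omega(\mu d)$.

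### 1.1 Our Contributions

1. We obtain $(1+\varepsilon)$-approximations in polynomial time from $\tilde O(d/\varepsilon^2)$ rows for $\ell_1$ regression and $\tilde O(\mu d/\varepsilon^2)$ rows for logistic regression. There is no restriction on $\mu$ and no dependence on $n$.
2. We prove lower bounds of $\Omega(d/\varepsilon^2)$ and $\Omega(\mu d/\varepsilon^2)$ rows, even if only a minimizer is required. For a large approximation factor $\alpha=O(\sqrt\mu)$, the dimension for logistic regression is $\tilde\Theta(\mu d/\alpha)$. In particular, $\Omega(\mu d)$ rows are needed for every constant factor, which answers the question of MOW23.
3. We show that the $\ell_1$ embedding guarantee of MOW23 with constant dilation $\alpha$ forces $r\ge d^{1+\Omega(1/\alpha)}$. Our bounds therefore cannot be reached through that guarantee.

### 1.2 Related Work

**Data oblivious sketching.** The first oblivious sketch for logistic regression is due to Munteanu et al. (2021). After MOW23, Munteanu and Omlor (2024a) gave the first $(1+\varepsilon)$-approximation of polynomial size by extracting an $\ell_1$ leverage score sample from a sketch, an approach begun by Sohler and Woodruff (2011). Like ours, their decoder post-processes the sketch. Their sampler spends order $k\log(n)/\varepsilon$ buckets on $k$ samples, so even an optimal sample size would lead to an $\varepsilon^{-3}$ dependence.

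**$\ell_1$ regression.** The median estimator for the Cauchy sketch (Indyk, 2006) needs only $\tilde O(d/\varepsilon^2)$ rows, but it is not convex and was minimized by exhaustive search (Backurs et al., 2016). Li et al. (2023) gave efficient protocols of comparable size for $\ell_p$ with $1<p<2$, and an $\Omega(d/\varepsilon^2)$ *bit* lower bound for $p=1$. Li et al. (2021) showed that estimating *all* losses needs $\tilde\Omega(d/\varepsilon^2)$ rows. For insertion-only streams, near-optimal space is known (Wang et al., 2026).

**Logistic regression.** The parameter $\mu$ was introduced by Munteanu et al. (2018). Data-dependent sampling achieves $\tilde O(\mu d/\varepsilon^2)$ points (Munteanu and Omlor, 2024b), and we match this obliviously. Woodruff and Yasuda (2023) proved lower bounds for mergeable coresets. Dexter et al. (2024) proved the separate bounds $\tilde\Omega(\mu d)$ and $\tilde\Omega(d/\varepsilon^2)$ on the number of bits needed to estimate the loss.

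### 1.3 Our Techniques

Our sketch has totally skewed $1$-stable entries. These were used by Li (2009) and Clifford and Cosma (2013) to estimate moments and entropy of nonnegative vectors. For a signed vector, the right tail of the projection measures the positive part alone. This gives a linear dependence on $\mu$.

We do not minimize an estimator. Instead, we turn each pair of sketch rows into a stochastic subgradient of the original loss and feed it to continuous exponential weights (Cover, 1991). The heavy tails are controlled by smoothing with the current distribution, an idea related to the kernels of Bubeck et al. (2017). The main new step is a convex regularizer, built from other sketch rows, that pays for both the variance and the smoothing error.

The lower bound combines a channel capacity argument (cf. Price and Woodruff, 2012) with a strong data processing argument (cf. Hadar et al., 2019). The bound for fixed weights uses sparse Gaussian vectors at many scales, as do Wang and Woodruff (2022).

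## 2 Preliminaries and Main Results

We write $z^+$ and $z^-$ for the positive and negative parts of a vector. The letters $c,C$ denote positive absolute constants that may change from line to line. In our bounds, $\tilde O$ hides logarithms of $\mu,d,1/\varepsilon$. We count arithmetic operations on reals and treat $S$ as shared randomness.

With the labels multiplied into the rows $x_i$, the logistic loss is
$$f(X\beta)=\sum_{i=1}^n\ell(x_i\beta),\qquad \ell(t)=\ln(1+e^t).$$

**Definition 2.1.** $X$ is *$\mu$-complex* if $\|(X\beta)^-\|_1\le\mu\|(X\beta)^+\|_1$ for all $\beta$.

MOW23 also require the analogous condition for squares. Our upper bounds do not need it, and our hard instances satisfy it.

**Theorem 1.** Let $\varepsilon\in(0,1/2]$ and $L=\ln(8d/\varepsilon)$. Let $S$ have i.i.d. Cauchy entries and $r=O(d\varepsilon^{-2}L^2\ln L)$ rows. For any $X$ and $Y\in\mathbb R^n$, given $S[X,Y]$, one can find in time $\mathrm{poly}(d/\varepsilon)$ a vector $\hat\beta$ such that, with probability at least $0.9$,
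$$\|X\hat\beta-Y\|_1\le(1+\varepsilon)\min_\beta\|X\beta-Y\|_1 .$$

**Theorem 2.** Let $\mu\ge1$, $\varepsilon\in(0,1/2]$ and $L=\ln(8\mu d/\varepsilon)$. There are oblivious sketches $S\in\mathbb R^{r\times n}$, each drawn together with $r$ data-independent offsets, such that for any $\mu$-complex $X$ each of the following holds with probability at least $0.9$.

1. With $r=O(\mu d\varepsilon^{-2}L^2\ln L)$, one finds from $SX$ in time $\mathrm{poly}(\mu d/\varepsilon)$ a vector $\hat\beta$ with $f(X\hat\beta)\le(1+\varepsilon)\min_\beta f(X\beta)$.
2. With $r=O(\mu d\varepsilon^{-2}\ln(2\mu)\ln\ln(8\mu))$, one obtains from $SX$ estimates $(1\pm\varepsilon)f(X\beta)$ for all $\beta$ simultaneously, in polynomial time per query.
3. For $1\le\alpha\le\mu$, with $r=\tilde O(\mu d/\alpha)$, one finds a $(1+\alpha)$-approximate minimizer in polynomial time.

The sketches of both theorems take $O(r)$ time per turnstile update. Variants with the same number of rows can be applied in expected time linear in the number of nonzero input entries, plus $\mathrm{poly}(\mu d/\varepsilon)$, where $\mu=1$ for $\ell_1$ (Appendix D.5).

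**Theorem 3.** Let $d\ge2$ and $\varepsilon>0$. Suppose that, from an oblivious $S\in\mathbb R^{r\times n}$ and the sketched data, some decoder returns a $(1+\varepsilon)$-approximate minimizer with probability at least $2/3$ on every admissible input.

1. For $\ell_1$ regression with $\varepsilon\le c$ and $n\ge\mathrm{poly}(d/\varepsilon)$, we have $r=\Omega(d/\varepsilon^2)$.
2. For logistic regression on $\mu$-complex data with $\mu\ge C(1+\varepsilon)^2$ and $n\ge\mathrm{poly}(\mu d/\varepsilon)$, we have $r=\Omega(\mu d(\varepsilon^{-1}+\varepsilon^{-2}))$.

A weak weighted sketch for $\ell_1$ regression in the sense of MOW23 has the two properties below, after absorbing the weights and a constant factor into $S$. To see this, take $Y=0$ and $X=0$, respectively.

**Theorem 4.** Let $d\ge C$, $n\ge d^2$ and $\alpha\ge1$. Let $S\in\mathbb R^{r\times n}$ be a random matrix such that

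- (i) for each $X\in\mathbb R^{n\times d}$, with probability at least $0.99$, $\|SX\beta\|_1\ge\|X\beta\|_1$ for all $\beta$;
- (ii) for each $z\in\mathbb R^n$, with probability at least $0.99$, $\|Sz\|_1\le\alpha\|z\|_1$.

Then $r\ge c\,d^{1+c/\alpha}/\alpha^2$.

**Technical description of the sketch.** Both upper bounds are instances of one problem. Given affine functions $a_1,\dots,a_m$ on $\mathbb R^d$, put
$$z(\beta)=(a_i(\beta))_{i\le m},\qquad h(\beta)=\|z(\beta)^+\|_1 .$$
We call the instance *$\kappa$-balanced* if $\|z(\beta)\|_1\le\kappa h(\beta)$ for all $\beta$.

A *Landau variable* $\mathsf L$ has characteristic function $\exp(-\frac\pi2|\omega|-i\omega\ln|\omega|)$. The *Landau sketch* stores the affine functions
$$\bar a=\sum_ia_i,\qquad y_j=\sum_iS_{ji}a_i\quad(j\le r),$$
where the $S_{ji}$ are independent Landau variables.

**Proposition 2.2.** Let $\kappa\ge2$, $\varepsilon\in(0,1/2]$ and $L=\ln(8\kappa d/\varepsilon)$. For a $\kappa$-balanced instance, each of the following holds with probability at least $0.9$.

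1. A Landau sketch with $O(\kappa d\varepsilon^{-2}\ln\kappa\,\ln\ln(8\kappa))$ rows gives estimates $(1\pm\varepsilon)h(\beta)$ for all $\beta$, in polynomial time per query.
2. A Landau sketch with $O(\kappa d\varepsilon^{-2}L^2\ln L)$ rows gives, in polynomial time, a vector $\hat\beta$ with $h(\hat\beta)\le(1+\varepsilon)\min h$.

## 3 High level description of the analysis

**A single row.** The value $y_j(\beta)$ is $1$-stable. Its law is determined by $h(\beta)$, the known number $\bar a(\beta)$, and an unknown location. After normalization, $y_j(\beta)$ falls into a fixed interval on the positive axis with probability of order $h(\beta)$, which is at least roughly $1/\kappa$. Estimating this probability uniformly in $\beta$ takes about $\kappa d/\varepsilon^2$ rows.

**Subgradients.** Take two independent rows $y,y'$. Let $\psi$ be a bump function that is nonzero only when $y(\beta)$ is large and $y'(\beta)$ is typical. The gradient of $y-y'$, weighted by $\psi$, has as its mean a positive multiple of a subgradient of $h$ at $\beta$. Taking the difference cancels the unknown location exactly.

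**Variance and smoothing.** We average $\psi$ over a random point $\zeta$ derived from the current log-concave distribution. The variance of a step and the resulting bias are both bounded by the probability that certain random segments cross the support of $\psi$, discounted when the segment is short.

A convex regularizer of weight $\lambda$, built from $N$ other pairs of rows, has curvature on that support. Under a log-concave distribution its Jensen gap is at most $d$. By uniform convergence, the crossing probability for a fresh pair is then $O(d/(\lambda N))$. The regularizer itself costs $O(\lambda\ln N\cdot\min h)$ per step. Choosing $\lambda=\varepsilon/\ln N$ gives $N\approx\kappa d/\varepsilon^2$.

**Lower bound.** We hide spikes of density $\tau\approx1/\mu$ under bounded noise. One real measurement reveals $O(\tau\ln(1/\tau))$ nats about the spikes. Only an $O(\varepsilon^2/\ln(1/\tau))$ fraction of this concerns the $d$ signs that a good solution must get right. The two logarithms cancel.

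## 4 Conclusion

The sketching dimension of logistic regression is $\tilde\Theta(\mu d/\varepsilon^2)$, and that of $\ell_1$ regression is $\tilde\Theta(d/\varepsilon^2)$, both with polynomial-time decoding. If decoding time is unrestricted, Proposition 2.2(1) closes the gap for $\ell_1$ and leaves a factor $O(\log\mu\log\log\mu)$ for logistic regression. We have not removed the remaining logarithms.

Our decoder relies on log-concave sampling, and we make no claim about its practical speed. It remains open to achieve polylogarithmic update time with $\tilde O(rd)$ words of memory. We do not treat the variance-regularized loss of MOW23.

## A Omitted details from Section 2

"With good probability" means with probability at least $0.999$. Each proof uses fewer than $50$ such events. We freely replace $\varepsilon$ by $c\varepsilon$. We use two standard tools.

**Proposition A.1** (Li et al., 2001). Let $\mathcal F$ be a class of $[0,1]$-valued functions of pseudo-dimension $k$, and let $\varepsilon,\eta\in(0,1/2]$. For $N\ge Ck\ln(1/\eta)/(\varepsilon^2\eta)$ i.i.d. samples, with good probability all $F\in\mathcal F$ satisfy $|\hat{\mathbb E}F-\mathbb EF|\le\varepsilon(\mathbb EF+\eta)$, where $\hat{\mathbb E}$ is the empirical mean.

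A fixed monotone or semialgebraic function of $O(1)$ linear forms in $k$ parameters gives a class of pseudo-dimension $O(k)$. Here the monotone case refers to a single form; for the semialgebraic case see Goldberg and Jerrum (1995).

**Proposition A.2** (Lovász and Vempala, 2007). Affine images of log-concave distributions are log-concave. A real log-concave variable $W$ with variance $\sigma^2$ has density at most $1/\sigma$. If $\sigma\le c$, then $\mathbb Ee^{W-\mathbb EW}\le e^{C\sigma^2}$. For a convex $V$ on a well-rounded convex body in $\mathbb R^d$, one can sample from the density proportional to $e^{-V}$, to total variation error $\delta$, in time polynomial in $d$, $1/\delta$ and $\max V-\min V$.

*Proof of Theorem 1 from Proposition 2.2.* Use the $2n$ functions $\pm(x_i\beta-Y_i)$. Then $h(\beta)=\|X\beta-Y\|_1$, $\kappa=2$ and $\bar a=0$. The coefficient of a data row in $y_j$ is the difference of two independent Landau variables, which is Cauchy with scale $\pi$. ∎

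*Proof of Theorem 2 from Proposition 2.2.* Write $f=f(X\beta)$. Since $\ell(t)\ge t^+$, we have $\|X\beta\|_1\le2\mu f$. Since $\ell(t)\ge\ln2-|t|/2$, it follows that $n\le3\mu f$.

Let $\Theta$ have distribution function $\ell'$. Then $\ell(t)=\mathbb E(t-\Theta)^+$ and $\mathbb E\Theta^2<4$. Split $\mathbb R$ into $k=\lceil(60\mu/\varepsilon)^2\rceil$ intervals of equal probability, and let $o_1,\dots,o_k$ be the conditional means of $\Theta$ on them. Replacing $\Theta$ by its conditional mean changes $\mathbb E(t-\Theta)^+$ only on the interval containing $t$. By the Jensen and Cauchy–Schwarz inequalities,
$$0\le\ell(t)-\frac1k\sum_l(t-o_l)^+\le\frac2{\sqrt k}.$$
Use the functions $a_{i,l}(\beta)=(x_i\beta-o_l)/k$. Then $(1-\varepsilon/10)f\le h\le f$, and
$$\|z(\beta)\|_1\le\|X\beta\|_1+2n\le8\mu f\le9\mu h .$$
So $\kappa=9\mu$. The linear parts of the sketch rows form an oblivious sketch $SX$, and their constant terms do not depend on $X$. This proves items 1 and 2.

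For item 3, use this construction with $\varepsilon=1$ and append the functions $-\omega a_{i,l}$, where $\omega=\alpha/(10\kappa)$. The new loss $h+\omega\|z^-\|_1$ lies between $h$ and $(1+\alpha/10)h$, and the new instance is $(2/\omega)$-balanced. A $1.1$-approximation for it is a $(1+\alpha)$-approximation for $f$. ∎

## B The distribution of a sketch row

We recall standard facts on the Landau law (see Samorodnitsky and Taqqu, 1994). Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $s^{-2}ds$. Then $\mathsf L$ is a constant, plus the compensated sum of the points of $\Pi$ in $(0,1]$, plus the sum of the points above $1$. Moreover $\mathbb Ee^{-\lambda\mathsf L}=\lambda^\lambda$ for $\lambda>0$. For $x>0$ we have
$$\Pr(|\mathsf L|>x)\le C/x,\qquad\Pr(\mathsf L<-x)\le\exp(-e^{x-1}),\tag{1}$$
where the second bound is Markov's inequality with $\lambda=e^{x-1}$.

Let $\mathsf C$ be an independent standard Cauchy variable, and let $S$ now denote a vector of independent Landau variables. Multiplying characteristic functions gives
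$$\langle S,z\rangle\overset d=u\mathsf L+\pi v\mathsf C+b(z),\tag{2}$$
where
$$u=\sum_iz_i,\qquad v=\min(\|z^+\|_1,\|z^-\|_1),\qquad b(z)=u\ln|u|-\sum_iz_i\ln|z_i| .$$
Note that $|u|+2v=\|z\|_1$ and $v+u^+=\|z^+\|_1$.

For a parameter $M\ge2$, put $\nu=c_1/\ln\ln(8M)$, where $c_1$ is a sufficiently small constant. We call a variable $Z\overset d=u\mathsf L+\pi v\mathsf C+b$ *regular* if $v\ge0$, $|u|+2v\le\nu$ and $|b|\le1/4$. We then write $p=v+u^+$.

Fix a $C^2$ piecewise polynomial $\psi_0$ with $\mathbf 1_{[-1/2,1/2]}\le\psi_0\le\mathbf 1_{[-1,1]}$, and put $\psi_1(x)=\psi_0(x-6)$. Define
$$\mathcal H\varphi(x)=\int_0^\infty\frac{\varphi(x+s)-\varphi(x-s)}s\,ds .$$
Both $\mathcal H\psi_0$ and $\mathcal H\psi_1$ are bounded.

**Lemma B.1.** If $Z$ is regular and $x\ge1$, then
$$\Pr(|Z|>x/2)\le\frac{C\nu}x,\qquad\Pr(Z>x)\le\frac{C(p+\nu/M)}x .$$
Moreover, $\mathbb E\psi_0(Z)\ge1/2$, $\mathbb E\psi_1(Z)\le C(p+\nu/M)$ and $\mathbb E\mathcal H\psi_1(Z)\ge1/10$.

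*Proof.* The first bound follows from (1). The event $Z>x$ implies $\pi v\mathsf C>x/2$ or $u\mathsf L>x/4$. The former has probability at most $Cv/x$. The latter has probability at most $Cu/x$ if $u\ge0$. If $u<0$, its probability is at most $\exp(-e^{x/(4\nu)-1})\le4\nu/(Mx)$, by the choice of $\nu$. The remaining claims follow from these tail bounds and from $\mathcal H\psi_1(x)=\int\psi_1(w)(w-x)^{-1}dw\ge1/7$ for $|x|\le1/2$. ∎

**Lemma B.2.** Let $z,\dot z$ be vectors such that $\sum_i\dot z_i=0$, and $\dot z_i=0$ whenever $z_i=0$. Let $S,S'$ be independent Landau vectors. Suppose that $Z=\langle S,z\rangle-b_0$ is regular, and put $Z'=\langle S',z\rangle-b_0$. Then, for some $\chi\ge c$,
$$\mathbb E\big[\langle S-S',\dot z\rangle\,\psi_1(Z)\psi_0(Z')\big]=\chi\sum_{i:z_i>0}\dot z_i .$$

*Proof.* Put $m_k=\mathbb E\psi_k(Z)$ and $\varphi=m_0\psi_1-m_1\psi_0$. Then $\mathbb E\varphi(Z)=0$, and the left side equals $\sum_i\dot z_i\,\mathbb E[S_i\varphi(Z)]$.

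The Mecke equation (Last and Penrose, 2017, Theorem 4.1) states that $\mathbb E\sum_{s\in\Pi}F(s,\Pi)=\int\mathbb EF(s,\Pi\cup\{s\})s^{-2}ds$. Let $g$ be bounded, Lipschitz and integrable. Applying the equation to the points above $1$, and in an $L^2$ limit to the compensated sum, gives
$$\mathbb E[\mathsf Lg(\mathsf L)]=\text{const}\cdot\mathbb Eg(\mathsf L)+\int_0^\infty\mathbb E\big[g(\mathsf L+s)-\mathbf 1_{s\le1}\,g(\mathsf L)\big]\frac{ds}s,$$
with all terms absolutely convergent. For $z_i\ne0$, take $g(x)=\mathbb E[\varphi(Z)\mid S_i=x]$. Since $\mathbb Eg(\mathsf L)=0$, we obtain
$$\mathbb E[S_i\varphi(Z)]=\int_0^\infty\mathbb E\varphi(Z+sz_i)\frac{ds}s .$$
By scaling, this depends only on the sign of $z_i$. Call the two values $\chi_+$ and $\chi_-$. As $\sum_i\dot z_i=0$, the identity holds with
$$\chi=\chi_+-\chi_-=m_0\,\mathbb E\mathcal H\psi_1(Z)-m_1\,\mathbb E\mathcal H\psi_0(Z)\ge\tfrac1{20}-C\nu .\qquad∎$$

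We reserve the first $N_0=Cd$ sketch rows for a coarse estimate. Let $\mathrm{med}(\beta)$ and $\mathrm{iqr}(\beta)$ be the median and interquartile range of $y_1(\beta),\dots,y_{N_0}(\beta)$.

**Lemma B.3.** With good probability, every $\beta$ satisfies, with $z=z(\beta)$,
$$\|z\|_1\le\mathrm{iqr}(\beta)\le C\|z\|_1,\qquad|\mathrm{med}(\beta)-b(z)|\le C\|z\|_1 .$$

*Proof.* Apply Proposition A.1 to halfspaces. All empirical distribution functions are then within $0.01$ of the true ones. For $z\neq0$, the variable $(\langle S,z\rangle-b(z))/\|z\|_1$ has tails at most $C/x$ by (1) and (2). Its density is at most $\frac1{2\pi}\int e^{-\pi|\omega|/2}d\omega<1/4$. Both claims follow. ∎

## C Estimating the loss

*Proof of Proposition 2.2(1).* Take $M=\kappa$. Given $\beta$, output $0$ if $\mathrm{iqr}(\beta)=0$. Otherwise subtract $\mathrm{med}(\beta)$ from the remaining $N$ values $y_j(\beta)$ and multiply them by $\nu/\mathrm{iqr}(\beta)$.

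By Lemma B.3, the resulting values are samples from a regular law. Its parameter $u$ is known from $\bar a(\beta)$. Its parameter $p$ is the rescaled value of $h(\beta)$, and $p\ge c\nu/\kappa$.

For $k=0,1$, put
$$\Psi_k(x)=\int_{-\infty}^x\psi_k,\qquad F_k(v,b)=\mathbb E\Psi_k(u\mathsf L+\pi v\mathsf C+b).$$
At the true parameters, $F_1\le Cp$ by Lemma B.1. Apply Proposition A.1 with $\eta=\nu/\kappa$, uniformly over all $\beta$, shifts and scalings. With the stated number of rows, the empirical means satisfy
$$|\hat F_1-F_1|\le C\varepsilon p,\qquad|\hat F_0-F_0|\le C\varepsilon .$$

The process $(\pi v\mathsf C)_{v\ge0}$ has Lévy measure $s^{-2}ds$ on $\mathbb R$. Integrating its generator by parts gives $\partial_vF_k=\mathbb E\mathcal H\psi_k(Z)$. Also $\partial_bF_k=\mathbb E\psi_k(Z)$. All these derivatives are bounded.

Search a grid of mesh $c\varepsilon\nu/\kappa$ in the rectangle of regular parameters for a point $(v',b')$ such that, with $p'=v'+u^+$,
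$$|F_1(v',b')-\hat F_1|\le C'\varepsilon p',\qquad|F_0(v',b')-\hat F_0|\le C'\varepsilon .$$
For a suitable constant $C'$, the grid point nearest to $(v,b)$ qualifies.

Now let $(v',b')$ be any qualifying point, and put $\bar p=\max(p,p')\le\nu$. On the segment from $(v,b)$ to $(v',b')$, Lemma B.1 gives $\partial_bF_0\ge1/2$, $\partial_vF_1\ge1/10$ and $|\partial_bF_1|\le C\bar p$. Hence
$$|b-b'|\le C(\varepsilon+|v-v'|),\qquad|v-v'|\le C\bar p\,(\varepsilon+|b-b'|).$$
Since $\nu$ is small, $|p-p'|=|v-v'|\le C\varepsilon\bar p$. We output $p'$ in the original scale. ∎

## D Minimizing the loss

Let $\beta^*$ minimize $h$ and put $h^*=h(\beta^*)$. In this appendix $M=\kappa\ln(4d)$.

### D.1 Localization

Let $\bar y$ be the mean of the first $N_0$ rows, and define
$$\Lambda(\beta)=\frac C{N_0}\sum_{j\le N_0}|y_j(\beta)-\bar y(\beta)| .$$
The mean absolute deviation from $\bar y$ is at least $\mathrm{iqr}/4$ and at least $|\mathrm{med}-\bar y|/2$. So for large enough $C$, Lemma B.3 gives
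$$\|z(\beta)\|_1+|b(z(\beta))-\bar y(\beta)|\le\Lambda(\beta)\quad\text{for all }\beta.\tag{3}$$
Truncate the variables $|y_j(\beta^*)-b(z(\beta^*))|$ at $CN_0\|z(\beta^*)\|_1$ and apply Markov's inequality. With good probability,
$$\Lambda(\beta^*)\le C\ln(4d)\|z(\beta^*)\|_1\le CMh^* .$$

If $\min\Lambda=0$, a minimizer of $\Lambda$ is optimal. Otherwise $h^*\le\min\Lambda\le\Lambda(\beta^*)\le CMh^*$. We can therefore list $O(\ln M)$ values of $\rho$, one of which lies in $[2\Lambda(\beta^*),4\Lambda(\beta^*)]$.

We run the algorithm below for each $\rho$, with a polynomial time limit, and select the best output using Proposition 2.2(1). It suffices to analyze the correct $\rho$.

By (3), $z$ is constant in every direction in which $\Lambda$ is constant. After factoring out these directions, $Q=\{\Lambda\le\rho\}$ is a convex body containing $\beta^*$. Rescale all functions so that $\rho=\nu/3$. Then
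$$c\nu/M\le h^*\le\nu.\tag{4}$$

Append the function $a_0=-\bar a-\rho$. On $Q$ it takes values in $[-2\rho,0]$, so $h$ is unchanged there. The sum $\sum_{i\ge0}a_i$ is now constant. The decoder draws Landau variables $S_{j0}$ and replaces each unused row $y_j$ by $y_j+S_{j0}a_0-\bar y$.

On $Q$, the extended vector has norm at most $\nu$, and appending $a_0$ changes $b(z)$ by at most $3\nu\ln(1/\nu)$. By (2) and (3), **for each $\beta\in Q$ the new value $y_j(\beta)$ is regular, with $p=h(\beta)$.** Given the first block, the new rows are i.i.d.

### D.2 The algorithm

Group $4N$ rows into pairs $Y_j=(y_j,y_j')$, $j=\pm1,\dots,\pm N$. Each pair is an affine map into $\mathbb R^2$. For $\xi=(\xi_1,\xi_2)$, put
$$\psi(\xi)=\psi_1(\xi_1)\psi_0(\xi_2),\qquad\phi(\xi)=(\ell(\xi_1)+\ell(\xi_2)-3)^+ .$$
The function $\phi$ is convex and $1$-Lipschitz in each coordinate. It satisfies $0\le\phi(\xi)\le(\xi_1-1)^++(\xi_2-1)^+$, and it is strongly convex on $[3,9]\times[-3,3]$. With $\lambda=\varepsilon/\ln N$, the regularizer is
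$$R(\beta)=\lambda\sum_{j=1}^N\phi(Y_{-j}(\beta)).$$

Let $P$ be a log-concave distribution on $Q$ with mean $\bar\beta$. Draw independently $\beta_1,\beta_2,\beta_3\sim P$, $\tau\sim U[0,1]$ and $\theta\sim U[1/2,1]$. Define
$$\beta^\circ=(1-\tau)\beta_1+\tau\beta_2,\qquad\beta_k^\theta=\bar\beta+\theta(\beta_k-\bar\beta),$$
$$\zeta=\bar\beta+\theta(\beta^\circ-\bar\beta)=(1-\tau)\beta_1^\theta+\tau\beta_2^\theta .$$

**Algorithm 1.** Let $\gamma\in(0,1)$ be a small constant. For $t=1,\dots,N$:

1. Let $P_t$ have density proportional to $\exp(-R-\gamma\sum_{s<t}g_s)$ on $Q$, and let $\bar\beta_t$ be its mean.
2. Let $\alpha_t=\mathbb E\psi(Y_t(\zeta))$, where $\zeta$ is drawn as above from $P_t$.
3. Set $g_t=\alpha_t(y_t-y_t')$.

Output $\hat\beta=\frac1N\sum_t\bar\beta_t$.

Write $\operatorname{osc}g=\max_Qg-\min_Qg$. Our analysis allows the following *tolerance* in step 1. The function $R$ may be replaced by a convex $\hat R$ with $|\hat R-R|\le1$ on $Q$. Each $g_t$ may be replaced by an affine $\hat g_t$ with $\operatorname{osc}(\hat g_t-g_t)\le1/N$. These replacements must be independent of the pairs not yet used.

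### D.3 Analysis of a single step

Let $U=[4,8]\times[-2,2]$. This set contains all points within distance $1$ of the support of $\psi$. Define
$$\Delta(\xi,\xi')=\mathbf 1\{\text{the segment }[\xi,\xi']\text{ meets }U\}\cdot\min(1,|\xi-\xi'|^2).$$
Write $\Delta_Y(\beta,\beta')=\Delta(Y(\beta),Y(\beta'))$, and put
$$D(Y)=\mathbb E\big[\Delta_Y(\bar\beta,\beta_1)+\Delta_Y(\bar\beta,\beta^\circ)+\Delta_Y(\beta_1^\theta,\beta_2^\theta)+\Delta_Y(\zeta,\beta_3)\big].$$

**Lemma D.1.** Fix $P$ and $Y=(y,y')$. Let $w=y-y'$, $\sigma^2=\mathrm{Var}_P(w)$ and $\alpha=\mathbb E\psi(Y(\zeta))$. Then
$$\alpha\sigma\le16,\qquad\alpha^2\sigma^2\le CD(Y),\qquad\big|\mathbb E[\psi(Y(\zeta))(w(\zeta)-w(\bar\beta))]\big|\le CD(Y).$$

*Proof.* We may assume $\sigma>0$. Write $A=\psi(Y(\zeta))$. If $A\ne0$, then $w(\zeta)\in[4,8]$. The support of $\psi$ has diameter at most $3$, so the average of $\psi$ over a segment $[\xi,\xi']$ of length $l$ is at most $3/l$. If $l\ge1$, this average is at most $3\Delta(\xi,\xi')/l$.

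*First claim.* One of $\beta_1,\beta_2$ has coefficient at least $1/4$ in $\zeta$. By Proposition A.2, $w(\zeta)$ has density at most $4/\sigma$. Hence $\alpha\le16/\sigma$.

*Second claim.* Put $\delta=w(\beta_2^\theta)-w(\beta_1^\theta)$. Given $\theta$ and $\tau$, the pair $(w(\zeta),\delta)$ is the image of $(w(\beta_1^\theta),w(\beta_2^\theta))$ under a linear map of determinant $1$. Its density is therefore at most $4/\sigma^2$. With $\varrho=\alpha\sigma^2/64$, we get
$$\mathbb E[A\mathbf 1_{|\delta|\le\varrho}]\le32\varrho/\sigma^2=\alpha/2 .$$

Suppose $\varrho\ge2$. On the event $|\delta|>\varrho$, the segment $[Y(\beta_1^\theta),Y(\beta_2^\theta)]$ has length at least $\varrho/\sqrt2\ge1$. Averaging over $\tau$ gives
$$\frac\alpha2\le\mathbb E[A\mathbf 1_{|\delta|>\varrho}]\le\frac{3\sqrt2}\varrho\,\mathbb E\Delta_Y(\beta_1^\theta,\beta_2^\theta),$$
which is the claim.

Suppose $\varrho<2$. Then $\alpha^2\sigma^2\le128\,\alpha\min(1,\sigma^2)$. Given $\zeta$, the density bound shows that $|w(\beta_3)-w(\zeta)|\ge\sigma/4$ with probability at least $1/2$. Hence $\mathbb E\Delta_Y(\zeta,\beta_3)\ge c\alpha\min(1,\sigma^2)$, and the claim follows again.

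*Third claim.* Let $B$ be the quantity to be bounded, and put $l=|Y(\beta^\circ)-Y(\bar\beta)|$. We have $|w(\zeta)-w(\bar\beta)|\le\sqrt2\,l$. The average of $A$ over $\theta$ is at most $6/l$. So $B\le9$.

If $Y(\bar\beta)\notin U$, then $A\ne0$ forces $l\ge1$, and the same argument gives $B\le9\,\mathbb E\Delta_Y(\bar\beta,\beta^\circ)$.

If $Y(\bar\beta)\in U$, put $s^2=\max(\mathrm{Var}_Py,\mathrm{Var}_Py')$. Since $\mathbb E\zeta=\bar\beta$, we may subtract $\psi(Y(\bar\beta))$ from $A$ without changing $B$. As $\psi$ is Lipschitz,
$$B\le C\,\mathbb E|Y(\zeta)-Y(\bar\beta)|^2\le Cs^2 .$$
Thus $B\le C\min(1,s^2)$. By the density bound, $\mathbb E\Delta_Y(\bar\beta,\beta_1)\ge c\min(1,s^2)$. ∎

**Lemma D.2.** With good probability over $Y_{-1},\dots,Y_{-N}$, the following holds simultaneously for every $P$ whose density on $Q$ is proportional to $\exp(-\hat R-g)$ with $g$ affine. For a fresh pair $Y$,
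$$\mathbb E_YD(Y)\le\frac{Cd}{\lambda N}.$$

*Proof.* We first show that
$$\Delta(\xi,\xi')\le C\big(\phi(\xi)+\phi(\xi')-2\phi(\tfrac{\xi+\xi'}2)\big).\tag{5}$$
Parametrize the segment by arc length $s\in[0,l]$. The bracket equals $\int\min(s,l-s)\,\phi''(ds)$. If the segment meets $U$, then $\phi''\ge c$ on a subinterval of length $\min(1,l)$. This proves (5).

The function $\Delta$ is semialgebraic, so the class $\{Y\mapsto\Delta_Y(\beta,\beta')\}$ has pseudo-dimension $O(d)$. Proposition A.1 and (5) give, for all $\beta,\beta'$,
$$\mathbb E_Y\Delta_Y(\beta,\beta')\le\frac C{\lambda N}\Big(R(\beta)+R(\beta')-2R\big(\tfrac{\beta+\beta'}2\big)\Big)+\frac{Cd\ln N}N.\tag{6}$$

Next, a density proportional to $e^{-V}$ with $V$ convex satisfies the standard bound $\mathbb EV\le\min V+d$. Indeed, assume $V(0)=\min V=0$. For $0<s<1$ we have $V(s\beta)\le sV(\beta)$, and a change of variables gives $\mathbb Ee^{(1-s)V}\le s^{-d}$. Now apply Jensen's inequality and let $s\to1$.

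Apply this to $V=\hat R+g$. Since $g$ is affine, we obtain $\mathbb E_PR-R(\bar\beta)\le d+2$.

Each random point appearing in $D(Y)$ has mean $\bar\beta$. By convexity, its expected value of $R$ is at most $\mathbb E_PR$. Each midpoint also has mean $\bar\beta$, so its expected value of $R$ is at least $R(\bar\beta)$. For each of the four pairs, the bracket in (6) therefore has expectation at most $2(d+2)$. Finally, $\ln N\le1/\lambda$. ∎

### D.4 Proof of Proposition 2.2(2)

**Size of the rows.** Choose $d$ vectors in $Q-Q$ that span a parallelepiped of maximal volume. Every vector in $Q-Q$ is a combination of them with coefficients in $[-1,1]$. So $\operatorname{osc}y$ is at most a sum of $2d$ absolute values of regular variables, and Lemma B.1 gives $\mathbb E\sqrt{\operatorname{osc}y}\le Cd$. Put
$$\Omega=3+\sum_j(\operatorname{osc}y_j+\operatorname{osc}y_j'),$$
where the sum runs over all $2N$ pairs. Then $\mathbb E\sqrt\Omega\le CN^2$, and $\Omega\le CN^4$ with good probability.

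By Lemma B.1 and (4), $\Pr(y_j(\beta^*)>x)\le Ch^*/x$ for $x\ge1$. Truncating at $CN$ and applying Markov's inequality gives, with good probability,
$$R(\beta^*)\le C\lambda Nh^*\ln N=C\varepsilon Nh^*.\tag{7}$$
Fix regularizer pairs that satisfy (7) and Lemma D.2 and contribute at most $CN^4$ to $\Omega$. Conditionally on them, $\mathbb E\ln(1+\Omega)\le C\ln N$.

**Regret.** Define
$$V_t=\hat R+\gamma\sum_{s<t}(\hat g_s-\hat g_s(\bar\beta_s)),\qquad W_t=\int_Qe^{-V_t}.$$
Then $W_1\le e\operatorname{vol}Q$. Let $\sigma_t^2=\mathrm{Var}_{P_t}(y_t-y_t')$. Since $\gamma\alpha_t\sigma_t\le16\gamma$ and $\gamma$ is small, Proposition A.2 gives
$$\ln(W_{t+1}/W_t)\le C\alpha_t^2\sigma_t^2+1/N .$$
We have $\operatorname{osc}V_{t+1}\le\Omega$. By convexity, $V_{t+1}\le V_{t+1}(\beta^*)+1$ on $\beta^*+(Q-\beta^*)/(1+\Omega)$. Hence
$$W_{t+1}\ge(1+\Omega)^{-d}\,e^{-V_{t+1}(\beta^*)-1}\operatorname{vol}Q .$$
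Put $G_t=\gamma(g_t(\bar\beta_t)-g_t(\beta^*))-C\alpha_t^2\sigma_t^2$. Comparing the two bounds on $W_{t+1}$ gives, for every $t\le N$,
$$\sum_{s\le t}G_s\le R(\beta^*)+C+d\ln(1+\Omega).\tag{8}$$

**Drift.** Condition on the past, so that $P_t$ is fixed and $Y_t$ is fresh. With $w=y_t-y_t'$ and $A=\psi(Y_t(\zeta))$,
$$g_t(\bar\beta_t)-g_t(\beta^*)=\mathbb E_\zeta[A(w(\zeta)-w(\beta^*))]-\mathbb E_\zeta[A(w(\zeta)-w(\bar\beta_t))].$$
The quantity $\alpha_t\operatorname{osc}w$ is bounded uniformly in $Y_t$, because $\alpha_t\sigma_t\le16$ and $P_t$ is full-dimensional. So we may exchange the expectations over $Y_t$ and $\zeta$.

Apply Lemma B.2 to $z=z(\zeta)$ and $\dot z=z(\zeta)-z(\beta^*)$, both including the coordinate $a_0$. We have $\sum_i\dot z_i=0$ by the choice of $a_0$. Since $\zeta$ has a density, almost surely no nonconstant $a_i$ vanishes at $\zeta$. Also
$$\sum_{i:z_i>0}\dot z_i\ge h(\zeta)-h^*\ge0 .$$
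Thus the first term has expectation at least $c\,\mathbb E(h(\zeta)-h^*)\ge c(h(\bar\beta_t)-h^*)$. Lemmas D.1 and D.2 bound the second term and $\alpha_t^2\sigma_t^2$. Altogether,
$$\mathbb E[G_t\mid\text{past}]\ge c(h(\bar\beta_t)-h^*)-\frac{Cd}{\lambda N}.\tag{9}$$

Each $G_t$ is integrable, by induction on $t$: inequality (8) controls $G_t^+$, and then (9) controls $G_t^-$. Combining (7), (8), (9) and the convexity of $h$, we obtain
$$\mathbb E\,h(\hat\beta)-h^*\le C\varepsilon h^*+\frac{Cd\ln N}{\varepsilon N}.$$
By (4), the right side is $O(\varepsilon h^*)$ once $N\ge Md\ln N/(\nu\varepsilon^2)$. This holds for some $N=O(\kappa d\varepsilon^{-2}L^2\ln L)$. Markov's inequality, applied to $h(\hat\beta)-h^*\ge0$, gives the approximation guarantee.

**Running time.** The body $Q$ is a sublevel set of an explicit $\ell_1$ regression objective and can be rounded in polynomial time. On the event $\Omega\le CN^4$, Proposition A.2 lets us sample from each $P_t$ in polynomial time.

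Averaging polynomially many samples determines $\bar\beta_t$ up to an error in $N^{-10}(Q-Q)$. Since $\psi$ is Lipschitz, it also determines $\alpha_t$ up to $CN^{-6}$. With good probability this holds for all $t$. These errors are within the tolerance of Appendix D.2, and they change $h(\hat\beta)$ by $O(N^{-10})$.

Formally, we analyze the process that uses the exact $g_t$ whenever the tolerance would be violated. On the events above, it coincides with the implementation. ∎

### D.5 Input sparsity time

In the reductions of Appendix A, each data row gives rise to $k=\mathrm{poly}(\mu/\varepsilon)$ affine functions, which we index by $(i,l)$. Put $T=rk$. Split each Landau variable as $c_T+S^{\le}+S^{>}$, where $c_T$ is a constant and the other two terms are independent.

- $S^>$ is the sum of the Poisson points above $T$. It is nonzero with probability at most $1/T$.
- $S^\le$ is the compensated sum of the other points. It has mean $0$ and variance $T$.

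Choose a uniformly random map $H:[n]\to[B]$. Replace $S^\le_{j,(i,l)}$ by a shared copy $G_{j,H(i),l}$ with the same law, and call the resulting rows $\hat y_j$.

To compute them, we sum the data rows in each bucket of $H$ and multiply by a matrix of polynomial size. We then add $c_T\bar a$ and the contribution of $S^>$, which has at most one nonzero entry per data row in expectation. For polynomial $B$, this takes the time claimed in Section 2.

For correctness, take an Auerbach basis of the span of $\{z(\beta)\}$ in $\ell_1^m$. It consists of at most $d+1$ unit vectors, and every unit vector of the span has coefficients in $[-1,1]$. Call a coordinate *heavy* if some basis vector has absolute value at least $\eta$ there. There are at most $(d+1)/\eta$ heavy coordinates. For $B=Cd^2/\eta^2$, with good probability no two of them share a copy.

Define an exact Landau sketch $(y_j)$ by keeping the shared copies on heavy coordinates and using fresh copies elsewhere. On each basis vector, $\hat y_j-y_j$ has second moment at most $T(2\eta+1/B)$. For a suitable $\eta=1/\mathrm{poly}(T)$, with good probability,
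$$|\hat y_j(\beta)-y_j(\beta)|\le r^{-10}\|z(\beta)\|_1\quad\text{for all }j,\beta .$$
Given $H$, the pairs $(y_j,\hat y_j)$ are independent over $j$.

This perturbation is negligible in Lemma B.3, in (3), and in the Lipschitz averages of Appendix C. On the event $\Omega\le CN^4$, it changes $R$ and $g_t$ within the tolerance of Appendix D.2. Hence all guarantees persist. ∎

## E Lower bounds

### E.1 Proof of Theorem 3

**The hard distribution.** Fix $\tau\in(0,1/2]$ and $\delta\in(0,1]$. Draw $\theta\in\{\pm1\}^k$ uniformly. Independently for $i\le m$, draw:

- a uniform label $J_i=(j_i,s_i)\in[k]\times\{\pm1\}$;
- a bit $\xi_i$ with $\Pr(\xi_i=1\mid J_i)=\tau(1+\delta s_i\theta_{j_i})$;
- noise $U_i$ from $N(0,\varsigma^2)$ conditioned on $[-1,1]$, where $\varsigma^{-2}=2\ln(2/\tau)$.

Put $b_i=6\xi_i-4+U_i$. Thus $b_i\in[1,3]$ if $\xi_i=1$, and $b_i\in[-5,-3]$ otherwise. Neither the law of $J$ nor the law of $(\xi,b)$ depends on $\theta$.

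**Lemma E.1.** For every matrix $T\in\mathbb R^{r\times m}$, we have $I(\theta;Tb,J)\le Cr\tau\delta^2$.

*Proof.* We may assume that $T$ has orthonormal rows. Let $\mathsf h$ denote differential entropy. The inequality of Zamir and Feder (1993) gives $\mathsf h(TU)\ge r\,\mathsf h(U_1)$ for such $T$ and i.i.d. $U_i$. The conditioning on $[-1,1]$ removes mass at most $\tau$, so
$$\mathsf h(U_1)\ge\tfrac12\ln(2\pi\varsigma^2)+\frac{\mathbb EU_1^2}{2\varsigma^2}+\ln(1-\tau).$$
Comparison with a Gaussian density gives
$$\mathsf h(Tb)\le\tfrac r2\ln(2\pi\varsigma^2)+\frac{r(36\tau+\mathbb EU_1^2)}{2\varsigma^2}.$$
Subtracting, we obtain
$$I(\xi;Tb)\le Cr\tau\ln(1/\tau).\tag{10}$$

Now fix $\theta$, and let $\pi_i=\Pr(\xi_i=1\mid Tb,\xi_{<i})$. Given $(Tb,\xi_{<i})$, the label $J_i$ equals $(j,s)$ with probability
$$\frac1{2k}\Big(1+\delta s\theta_j\frac{\pi_i-\tau}{1-\tau}\Big).$$
Its relative entropy with respect to the uniform law is at most the corresponding $\chi^2$-divergence, which is at most $4\delta^2(\pi_i-\tau)^2$.

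The binary relative entropy satisfies
$$\mathrm{KL}(\pi\|\tau)\ge\frac{\ln((1-\tau)/\tau)}{1-2\tau}(\pi-\tau)^2\ge\ln(1/\tau)(\pi-\tau)^2,$$
where the first inequality is due to Hoeffding (1963) and the coefficient is $2$ at $\tau=1/2$. Since $J_{<i}$ is generated from $\xi_{<i}$ by independent noise,
$$I(J;Tb)\le\sum_iI(J_i;Tb,\xi_{<i})\le\frac{4\delta^2}{\ln(1/\tau)}\sum_iI(\xi_i;Tb,\xi_{<i})=\frac{4\delta^2}{\ln(1/\tau)}I(\xi;Tb).$$
Finally, the marginal laws of $J$ and $Tb$ do not depend on $\theta$, so $I(\theta;Tb,J)\le I(J;Tb\mid\theta)$. Combine this with (10). ∎

Suppose an estimator based on $(Tb,J)$ recovers at least $0.9k$ of the signs $\theta_j$ with probability at least $0.65$. Its expected fraction of correct signs is then at least $0.585$. Fano's inequality, applied to each coordinate, gives $I(\theta;Tb,J)\ge ck$. Hence
$$r\ge\frac{ck}{\tau\delta^2}.\tag{11}$$
The same holds for a random $T$ independent of the instance.

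**The loss.** For $\omega\in(0,1]$, put $\varrho(t)=t^++\omega t^-$ and
$$G(x,x_0)=\frac1m\sum_i\varrho(x_0b_i-s_ix_{j_i}).$$
Let $\bar G=\mathbb E[G\mid\theta]$. The summands are at most $5\|(x,x_0)\|_1$, and
$$\bar G\ge\omega\max\big(|x_0|\,\mathbb E|U_1|,\ \|x\|_1/k-5|x_0|\big).$$
Put $\eta=\min(\varepsilon,1)/10$. By Proposition A.1, for $m\ge\mathrm{poly}(k/(\omega\tau\eta))$ we have $G=(1\pm\eta)\bar G$ everywhere, with good probability. We work on this event.

We have $\bar G(x,1)=\frac1k\sum_jg(\theta_jx_j)$ for a convex function $g$ with $g(0)=2\tau+4\omega(1-\tau)$. On $[-1,1]$, $g$ is linear with slope $-(1+\omega)\tau\delta$. If $\delta=1$, then $g(3)\le8\omega$, since all residuals lie in $[-8,0]$.

Put $g^*=\min g$. Call $x$ *bad* if $\theta_jx_j\le0$ for more than $k/10$ indices. Since $g(t)\ge g(0)$ for $t\le0$, a bad $x$ has $\bar G(x,1)\ge0.9g^*+0.1g(0)$. Therefore $\bar G(x,1)\ge\Gamma g^*$ for bad $x$, where we may take
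$$\Gamma=1+\delta/100\quad\text{if }\omega\le2\tau,\qquad\Gamma=\tau/(40\omega)\quad\text{if }\delta=1 .$$

**$\ell_1$ regression.** Take $k=d$, $m=n$, $\omega=1$, $\tau=1/2$ and $\delta=500\varepsilon$. Use the rows $s_ie_{j_i}$ with targets $b_i$. The objective is $mG(x,1)$, and $\Gamma=1+5\varepsilon$. So no $(1+\varepsilon)$-approximate minimizer is bad. The sketch is a function of $J$ and $Sb$, and (11) proves item 1.

**Logistic regression.** Take $k=d-1$, $K=\lfloor\mu/2\rfloor$ and $\omega=1/K$.

- If $\varepsilon\le10^{-3}$, put $\tau=\omega$, $\delta=1000\varepsilon$ and $\Gamma=1+10\varepsilon$.
- Otherwise put $\delta=1$, $\Gamma=4(1+\varepsilon)$ and $\tau=40\Gamma\omega$. Here $\tau\le1/2$ by the assumption on $\mu$.

In both cases $1/(\tau\delta^2)\ge c\mu(\varepsilon^{-1}+\varepsilon^{-2})$. Put $\lambda=1/(5\Gamma^2)$ and $v_i=(-s_ie_{j_i},b_i)$.

The matrix $X$ contains $K$ copies of $Bv_i$ and one copy of $-Bv_i$ for each $i$. It also contains $N$ copies of $(0,-1)$. We take $N=n-(K+1)m$, which we may assume is at least $4(K+1)m/(\eta\lambda^2)$, and $B=\lambda N/(Kmg^*)$. For $\beta=(x,x_0)$,
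$$\frac{f(X\beta)}N=\ell(-x_0)+\lambda\frac{G(x,x_0)}{g^*}+E,\qquad0\le E\le\eta\lambda .$$

We check that $X$ is $\mu$-complex. Among the rows $\pm Bv_i$, the negative mass is at most $K$ times the positive mass. The last $N$ rows have negative mass $Nx_0^+$. For $x_0>0$, the rows $\pm Bv_i$ have positive mass at least $\lambda Nx_0/2$. The ratio is therefore at most $K+2/\lambda\le\mu$. For squares, the Cauchy–Schwarz inequality and the choice of $N$ bound the ratio by $K+1$.

For $\lambda\le1/2$, the minimum of $\ell(-t)+\lambda t$ is the binary entropy $\mathrm H(\lambda)$, attained at some $t\ge0$. Hence $\min f/N\le(1+2\eta)\mathrm H(\lambda)$. If $x_0\le0$ or $x$ is bad, then $f/N\ge(1-\eta)\mathrm H(\Gamma\lambda)$.

On $(0,1/5]$ we have $s\ln(1/s)\le\mathrm H(s)\le s\ln(e/s)$ and $s\mathrm H'(s)\ge\mathrm H(s)/2$. With our choice of $\lambda$, these give
$$\mathrm H(\Gamma\lambda)/\mathrm H(\lambda)\ge\max(\sqrt\Gamma,\Gamma/2).$$
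In both cases this exceeds $(1+\varepsilon)(1+2\eta)/(1-\eta)$. So no $(1+\varepsilon)$-approximate minimizer has a bad $x$.

The first $k$ columns of $SX$ are determined by $S$ and $J$. The last column is $Tb$ plus a known vector, where $T$ is obtained from $S$ by combining columns. Now (11) proves item 2. ∎

### E.2 Proof of Theorem 4

Property (i) implies $r\ge d$. For each realization of $S$, order its columns by decreasing $\ell_1$ norm. For $t>0$, draw independent $N_i\sim\mathrm{Poisson}(t/n)$ and standard Gaussians $g_i$. Put $z_i=\sqrt{N_i}\,g_i$ and
$$F_t(I)=\sum_{j\le r}\Big(\sum_{i\in I}N_iS_{ji}^2\Big)^{1/2}\qquad(I\subseteq[n]).$$
Then $\mathbb E_g\|Sz_I\|_1=\sqrt{2/\pi}\,F_t(I)$, where $z_I$ is the restriction of $z$ to $I$. As a function of the Poisson points, $F_t$ is monotone and subadditive.

**Dilation.** Call $t$ *light* for $S$ if $\Pr(F_t([n])>C_0\alpha t)\le1/2$, where $C_0$ is a large constant. Since $\mathbb E\|z\|_1\le t$, property (ii) gives $\Pr(\|Sz\|_1>100\alpha t)\le0.02$. Given $S$ and $(N_i)$, the Paley–Zygmund inequality shows that $\|Sz\|_1$ is at least a tenth of its mean with probability at least $1/2$. So each $t$ is light with probability at least $0.92$.

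Suppose $t$ is light, and put $I_t=\{i>n/t\}$. Each column in $I_t$ has norm at most $C_0\alpha t$. Otherwise, a column of larger norm would be sampled with probability at least $1-1/e$.

Reveal the Poisson points in $I_t$ by arrival time, and start a new piece whenever the value of the current piece exceeds $C_0\alpha t$. Each piece has value at most $2C_0\alpha t$. Each further piece occurs with conditional probability at most $1/2$. Hence
$$\mathbb EF_t(I_t)^2\le C(\alpha t)^2.\tag{12}$$
For an integer $R$, a sample at scale $Rt$ is a union of $R$ independent samples at scale $t$. The Cauchy–Schwarz inequality over the $r$ rows therefore gives
$$\mathbb EF_{Rt}(I_t)\le C\sqrt{rR}\,\alpha t.\tag{13}$$

**Contraction.** Let $d\le t\le n$, and put $X=\mathrm{diag}(\sqrt{N_i})\,G$, where $G\in\mathbb R^{n\times d}$ is standard Gaussian. With probability at least $0.98$, $S$ is such that the conclusion of (i) holds for at least half of these $X$. Fix such an $S$.

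By Chebyshev's inequality, with probability at least $0.99$, fewer than $d$ indices $i\le dn/(4t)$ have $N_i>0$. Choose a unit vector $\beta$ orthogonal to the corresponding rows of $G$. Then $X\beta$ is distributed as $z_I$ with $I=\{i>dn/(4t)\}$. Also $\|z_I\|_1\ge t/10$ with probability at least $0.99$. It follows that $\mathbb EF_t(I)\ge c_2t$ for an absolute constant $c_2$.

Put $R=\lceil C_1\alpha^2r\rceil$, where $C_1$ is large. If in addition $t/R$ is light, then (13) shows that the indices above $Rn/t$ contribute at most $c_2t/2$. So for each $t\in[d,n]$, with probability at least $0.9$ over $S$,
$$\mathbb EF_t(W_t)\ge c_2t/2,\qquad W_t=\{i:dn/(4t)<i\le Rn/t\}.\tag{14}$$

**Combining scales.** Put $B=4R/d\ge4$ and $k=\lfloor\log_B(d/4)\rfloor$. For $l=1,\dots,k$, let $t_l=dB^l$. The sets $W_{t_l}$ are disjoint subsets of $I_d$. By averaging, some $S$ has $d$ light and satisfies (14) for at least $k/2$ of the $t_l$.

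The expectation of $F$ is a concave, nondecreasing function of the vector $(\lambda_i)$ of Poisson intensities, and it vanishes at $0$. To see this, write $\sqrt x=c\int_0^\infty(1-e^{-ux})u^{-3/2}du$ and use
$$\mathbb E\exp\Big(-u\sum_iN_iS_{ji}^2\Big)=\exp\Big(-\sum_i\lambda_i\big(1-e^{-uS_{ji}^2}\big)\Big).$$
We have $\frac dn\mathbf 1_{I_d}\ge\sum_lB^{-l}\frac{t_l}n\mathbf 1_{W_{t_l}}$ and $\sum_lB^{-l}\le1$. By (12), concavity and (14),
$$C\alpha d\ge\mathbb EF_d(I_d)\ge\sum_lB^{-l}\,\mathbb EF_{t_l}(W_{t_l})\ge c_2kd/4 .$$
Thus $k\le C\alpha$, which means $B^{C\alpha+1}\ge d/4$. Since $B=O(\alpha^2r/d)$, we conclude that $r\ge c\,d^{1+c/\alpha}/\alpha^2$. ∎
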